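\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\on}{{\rm on}}
\newcommand{\off}{{\rm off}}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}

\title{Discrete Solitary Waves at and beyond the Critical Interaction Range\\ and the Peierls--Nabarro Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
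We study standing waves of the focusing cubic discrete nonlinear Schr\"odinger equation on $\Z$ with couplings $J_m\simeq m^{-1-2s}$. For $s>1/4$, Jenkinson and Weinstein constructed onsite and offsite waves bifurcating from zero at frequency $\omega=0$, and bounded their Peierls--Nabarro barrier from above. They expected no bifurcation for $s\le1/4$. We treat every $s>0$.

At the critical range $s=1/4$ the decay rate of the coupling does not decide the question. For $J_m\propto m^{-3/2}+\beta\delta_{m,1}$, waves of bounded action bifurcate if and only if $\beta>\zeta(3/2)/4\pi$. The bifurcating waves converge to the fractional Sobolev optimizer. Their width $\lambda$ is an explicit multiple of $|\omega\log|\omega||^{-1/2}$, and their barrier is $e^{-(2\pi+o(1))\lambda}$. For smaller $\beta$, and for $s<1/4$, the barrier has a positive limit. We also prove that the barrier is positive at every frequency, find its exact exponential rate for $s>1/4$, and show that ground states are not unique when $s$ is slightly above $1/4$. The proofs use rearrangement on a double cover of the Brillouin zone and two Pohozaev identities.
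\end{abstract}

\section{Introduction}

In this paper we determine when a lattice with nonlocal interactions carries onsite and offsite solitary waves of small amplitude, and how large the energy difference between them is. This difference, the Peierls--Nabarro (PN) barrier, is the usual measure of how strongly the lattice pins a wave. Our main concern is with interactions of such long range that the continuum equation has no solitary wave from which to perturb.

\subsection{DNLS and FNLS}
The nonlocal discrete nonlinear Schr\"odinger equation (DNLS) is
\[
i\partial_tu_n=-(\cL u)_n-|u_n|^2u_n,\qquad (\cL u)_n=\sum_{m\ne n}J_{|m-n|}(u_m-u_n),\qquad n\in\Z .
\]
It conserves $\cN[u]=\|u\|_2^2$ and $\cH[u]=\langle u,-\cL u\rangle-\frac12\|u\|_4^4$. The symbol of $-\cL$ is $M(q)=4\sum_{m\ge1}J_m\sin^2(mq/2)$. We assume throughout that
\begin{equation}\label{H}
J_m\ge0,\qquad J_1>0,\qquad \sum J_m<\infty,\qquad M\text{ is nondecreasing on }[0,\pi].
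\end{equation}
Examples are the Kac--Baker coupling $J_m\propto e^{-cm}$ and the family
\begin{equation}\label{family}
J_m=C_s^{-1}\big(m^{-1-2s}+\beta\,\delta_{m,1}\big),\qquad s>0,\quad\beta\ge0,
\end{equation}
where $C_s$ is the normalizing constant of Appendix \ref{app}. Long waves are governed by the fractional equation (FNLS) with dispersion $(-\Delta)^p$, $p=\min(1,s)$ \cite{KLS}. FNLS has a ground state exactly when $p>1/4$.

\subsection{Solitary waves near the continuum limit}
A standing wave $e^{-i\omega t}G_n$ with $\omega=-\kappa$ satisfies
\begin{equation}\label{eq}
\kappa G-\cL G=|G|^2G .
\end{equation}
For $\sigma\in\{0,\frac12\}$, let $\cX_\sigma$ be the space of real $u\in\ell^2(\Z)$ with $u_n=u_{2\sigma-n}$. Solutions in $\cX_0$ are \emph{onsite} and solutions in $\cX_{1/2}$ are \emph{offsite}. Equation \eqref{eq} is the Euler--Lagrange equation of the action $\cS=\cH+\kappa\cN$. For a pair of waves with the same frequency we write
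\[
\Delta\cS=\cS[G^\off]-\cS[G^\on],
\]
and similarly $\Delta\cH$ and $\Delta\cN$. We call $\Delta\cS$ the barrier.

The closest earlier work is that of Jenkinson and Weinstein \cite{JW}, which extends their nearest-neighbor theory \cite{JW0}. For \eqref{family} with $\beta=0$ and $s>1/4$, and for the Kac--Baker coupling, they construct onsite and offsite waves of large width $1/\alpha$ and prove
\begin{equation}\label{JWbound}
|\Delta\cN|+|\Delta\cH|\lesssim\frac\kappa\alpha\exp\big(-C\alpha^{-\min(1,2s)}\big)
\end{equation}
for some $C>0$. They obtain no lower bound. On the basis of the continuum Pohozaev identity, they expect no bifurcation when $s\le1/4$.

Choi, Marstaller and Aceves \cite{CMA} study the barrier for power-law couplings in the opposite, anticontinuum, regime. For nearest neighbors, the effects beyond all orders have been computed by exponential asymptotics \cite{LKC}. Rothos \cite{Rot} constructs positive waves for finite-range couplings variationally. Zero-frequency solutions for the nearest-neighbor Laplacian in higher dimensions are obtained in \cite{HL,HJ}. We know of no earlier result on the bifurcation problem for $s\le1/4$.

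\subsection{Main results}
Precise statements are in Section \ref{s:main}.
\begin{enumerate}
\item {\bf Theorem \ref{t:all}; Positivity of the barrier.} Under \eqref{H} alone, onsite and offsite waves exist for every $\kappa>0$, and $\Delta\cS>0$.
\item {\bf Theorem \ref{t:bif}; Bifurcation, including the critical range.} At $s=1/4$, both waves bifurcate from zero if the first correction to $M(q)\approx|q|^{1/2}$ is positive. We find their profile and width.
\item {\bf Theorem \ref{t:PN}; Exact rate of the barrier.} Whenever the bifurcation occurs, the barrier is $e^{-(2\pi\rho+o(1))\lambda}$. Here $\lambda$ is the width and $\rho$ is the half-width of the strip of analyticity of the limiting profile. In particular, the left side of \eqref{JWbound} equals $e^{-(2\pi\rho+o(1))/\alpha}$ for every $s>1/4$.
\item {\bf Theorem \ref{t:no}; Absence of bifurcation.} If the first correction is negative, or if $s<1/4$, waves of bounded action cannot be small, and the barrier does not tend to zero.
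\item {\bf Theorem \ref{t:two}; Nonuniqueness.} For $s$ slightly above $1/4$, two different ground states coexist at some frequency.
\end{enumerate}

\subsection{Strategy of the proofs}
As in \cite{JW}, we work on the Brillouin zone, where the onsite and offsite problems differ only in the sign of an aliasing term. We replace the Lyapunov--Schmidt reduction of \cite{JW} by minimization and Fourier rearrangement. Fourier rearrangement is due to Lenzmann and Sok \cite{LS}; see \cite{Gup} for a version on $\Z$. Applied directly, it turns every sequence into an onsite one. Our observation is that on the double cover $\R/4\pi\Z$ it preserves offsite symmetry. Both waves then have nonnegative decreasing Fourier profiles, so the barrier lies between two integrals of nonnegative functions.

At $s=1/4$ the limiting equation is scale invariant. The width is selected by a balance between the frequency and the lattice correction to the dispersion. A logarithm enters because the limiting profile just fails to lie in $L^2$. Such balances are familiar in critical elliptic problems \cite{BN,MM,BDG}, and the selection of a scale by discretization occurs for finite elements in \cite{DI}. To compare the two waves we exclude the dilation mode by subtracting their Pohozaev identities, a device from local uniqueness proofs for concentrating solutions \cite{DLY}. Nonexistence follows from a Pohozaev identity localized at a radius where the wave is very small.

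\subsection{Scope}
We obtain the exponent of the barrier but not a prefactor. The nonexistence theorem requires a bound on the action; we do not exclude small waves whose action diverges. Stability and higher dimensions are not considered.

\subsection{Outline of the paper}
Section \ref{s:cont} recalls the continuum theory and Section \ref{s:main} states the results. Section \ref{s:fourier} proves Theorem \ref{t:all}. Sections \ref{s:bif} and \ref{s:decay} prove Theorem \ref{t:bif}, Section \ref{s:PN} proves Theorem \ref{t:PN}, and Section \ref{s:no} proves Theorems \ref{t:no} and \ref{t:two}.

\subsection{Preliminaries, notation and conventions}
\begin{enumerate}
\item We put $\widehat u(q)=\sum u_ne^{-iqn}$, $\widehat V(\xi)=\int Ve^{-ix\xi}dx$, $D=-i\partial_x$ and $(\nabla u)_n=u_{n+1}-u_n$. Integrals, norms and convolutions in a frequency variable use Lebesgue measure divided by $2\pi$, which is not displayed. The $j$-fold convolution power is $f^{*j}$.
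\item $\cB=[-\pi,\pi]$ and $\cB_\ell=\ell\cB$. Profiles defined on these intervals are extended by zero.
\item $\Omega=\kappa+M$ and $\cQ[u]=\int_\cB\Omega|\widehat u|^2$.
\item A \emph{solitary wave} is a nonzero, possibly complex, solution of \eqref{eq} with $\widehat G\in L^1(\cB)$ and $\cQ[G]<\infty$. For $\kappa>0$ this just means $G\in\ell^2$. We allow $\kappa=0$ when $M\gtrsim|q|^{1/2}$; then $G\in\ell^4$ by \eqref{dsob} below. Pairing \eqref{eq} with $G$ gives
\begin{equation}\label{nehari}
\cQ[G]=\|G\|_4^4=2\cS[G],\qquad \kappa\le\|G\|_\infty^2 .
\end{equation}
\item A function is \emph{bell-shaped} if it is even, nonnegative and nonincreasing in $|q|$. Convolution on $\R$ preserves this class, and its members satisfy
\begin{equation}\label{bell}
f(q)\lesssim|q|^{-1/2-t}\,\big\||\cdot|^tf\big\|_2,\qquad t\ge0 .
\end{equation}
By Helly's theorem, a sequence of bell-shaped functions dominated by one function in $L^r$, $r<\infty$, has a subsequence converging a.e.\ and in $L^r$.
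\item Constants in $\lesssim$ and $\simeq$ do not depend on $\kappa$.
\end{enumerate}

\section{Properties of the continuum solitary waves}\label{s:cont}

\begin{proposition}[Frank and Lenzmann \cite{FL}]\label{p:FL}
Let $1/4<p\le1$. The real minimizers of $\int(1+|\xi|^{2p})|\widehat V|^2/\|V\|_4^2$ are the multiples of translates of one positive even solution $\psi$ of $\psi+|D|^{2p}\psi=\psi^3$. The $L^2$ kernel of $1+|D|^{2p}-3\psi^2$ is spanned by $\psi'$.
\end{proposition}

For $p=1$ one has $\psi=\sqrt2\,{\rm sech}\,x$. At $p=1/4$ the role of $\psi$ is played by
\[
U(x)=\gamma^{1/2}(1+x^2)^{-1/4},\qquad\gamma=\sqrt2\,\Gamma(3/4)/\Gamma(1/4).
\]

\begin{proposition}[Lieb \cite{Lieb}; Chen, Frank and Weth \cite{CFW}]\label{p:Lieb}
The function $U$ solves $|D|^{1/2}U=U^3$. With $c_*=\|U\|_4^2$,
\[
\||D|^{1/4}V\|_2^2\ge c_*\|V\|_4^2\qquad\text{for all }V\in\dot H^{1/4}(\R),
\]
with equality only for multiples of translates of dilates of $U$. The kernel of $|D|^{1/2}-3U^2$ in $\dot H^{1/4}$ is spanned by $U'$ and $Z_0=xU'+U/4$.
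\end{proposition}

Set $D_k=\int|\partial_x^k(1+x^2)^{-1/4}|^2dx$, so that $D_1=1/6$. Direct integration gives
\begin{equation}\label{Uint}
\int U^3=\sqrt{2\pi\gamma},\qquad 3\int U^2Z_0=-\frac14\int U^3,\qquad\int U^{(k)}Z_0^{(k)}=\Big(k-\frac14\Big)\gamma D_k .
\end{equation}

\section{Main results}\label{s:main}

The \emph{profile} of $u\in\cX_\sigma$ is the restriction $\phi$ of $e^{i\sigma q}\widehat u(q)$ to $\cB$. It is real and even, and every real even function in $L^2(\cB)$ is the profile of one element of each $\cX_\sigma$. Put $B[\phi]=\phi^{*4}(2\pi)$.

\begin{theorem}[Waves and barrier at every frequency]\label{t:all}
Assume \eqref{H} and let $\kappa>0$. On each $\cX_\sigma$ the quotient $\cQ[u]/\|u\|_4^2$ is minimized by a positive solution of \eqref{eq} with bell-shaped profile. The onsite minimizer is a ground state, that is, it minimizes over all of $\ell^2(\Z)$. Every such pair of minimizers satisfies
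\begin{equation}\label{sandwich}
0<2\,\frac{\cS[G^\on]}{\cS[G^\off]}\,B[\phi^\off]\ \le\ \Delta\cS\ \le\ 2\,\frac{\cS[G^\off]}{\cS[G^\on]}\,B[\phi^\on].
\end{equation}
\end{theorem}

For the limit $\kappa\downarrow0$ we distinguish three cases.
\begin{description}
\item[(Sub)] $M(\xi q)/M(q)\to\xi^{2p}$ as $q\downarrow0$ for all $\xi>0$, where $1/4<p\le1$.
\item[(Crit)] $M(q)=|q|^{1/2}+r(q)$ on $\cB$, where $r$ is smooth and even, and $r(q)=bq^{2k}+O(q^{2k+2})$ with $b\ne0$ and an integer $k\ge1$.
\item[(Super)] $M(q)\gtrsim|q|^{2s}$ on $\cB$ for some $0<s<1/4$.
\end{description}
The family \eqref{family} falls into these cases for $s>1/4$, $s=1/4$ and $s<1/4$ respectively.

In case (Sub), and in case (Crit) with $b>0$, define a width $\lambda$, an amplitude $\nu$ and a limiting profile $\Psi$ as follows:
\begin{equation}\label{scales}
\begin{array}{llll}
\text{(Sub):}&\lambda\text{ any function of $\kappa$ with }M(1/\lambda)/\kappa\to1,\quad&\nu=\kappa^{1/2},\quad&\Psi=\psi;\\[6pt]
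\text{(Crit):}&\lambda=\Big(\dfrac{k\,b\,D_k}{\kappa\log(1/\kappa)}\Big)^{1/(2k)},&\nu=\lambda^{-1/4},&\Psi=U.
\end{array}
\end{equation}

\begin{theorem}[Bifurcation]\label{t:bif}
Assume \eqref{H} and either {\rm(Sub)}, or {\rm(Crit)} with $b>0$. For all small $\kappa>0$ there are positive solutions $G^\sigma\in\cX_\sigma$ of \eqref{eq}, with bell-shaped profiles and bounded action, such that
\[
\sup_{n\in\Z}\Big|\nu^{-1}G_n^\sigma-\Psi\Big(\frac{n-\sigma}\lambda\Big)\Big|\to0\qquad\text{as }\kappa\downarrow0 .
\]
In case {\rm(Sub)} these are the minimizers of Theorem \ref{t:all}. In case {\rm(Crit)} they are local minimizers of the same quotients.
\end{theorem}

\begin{theorem}[Exact rate of the barrier]\label{t:PN}
In the setting of Theorem \ref{t:bif}, the number $\rho=\sup\{y\ge0:\ e^{y|\xi|}\widehat\Psi\in L^1\}$ is positive and finite. As $\kappa\downarrow0$,
\[
\Delta\cS=e^{-(2\pi\rho+o(1))\lambda},\qquad|\Delta\cN|+|\Delta\cH|=e^{-(2\pi\rho+o(1))\lambda}.
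\]
In case {\rm(Crit)}, $\rho=1$. In case {\rm(Sub)} with $p=1$, $\rho=\pi/2$.
\end{theorem}

\begin{remark}
For the couplings of \cite{JW} one can take $\lambda=1/\alpha$, and our waves coincide with theirs (Section \ref{s:same}). Theorem \ref{t:PN} thus replaces \eqref{JWbound} by a two-sided estimate. It also shows that the power $\alpha^{-2s}$ in \eqref{JWbound} is not optimal for $s<1/2$.
\end{remark}

\begin{theorem}[Absence of bifurcation]\label{t:no}
Assume \eqref{H} and either {\rm(Super)}, or {\rm(Crit)} with $b<0$. For every $K>0$ there is $a_*>0$ such that each solitary wave with $\kappa\ge0$ and $\cS[G]\le K$ satisfies $\|G\|_\infty\ge a_*$. No symmetry or sign condition is assumed. Moreover, the barrier of Theorem \ref{t:all} converges to a positive limit as $\kappa\downarrow0$.
\end{theorem}

Theorems \ref{t:bif}--\ref{t:no} and the computation of $b$ in Appendix \ref{app} give the following.

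\begin{corollary}\label{c:beta}
Take \eqref{family} with $s=1/4$ and let $\beta_c=\zeta(3/2)/4\pi$. There are solitary waves with bounded action and $\|G\|_\infty\to0$ if and only if $\beta>\beta_c$. In that case the waves of Theorem \ref{t:bif} satisfy
\[
\log\Delta\cS\sim-2\pi\left(\frac{\beta-\beta_c}{12\sqrt{2\pi}\;\kappa\log(1/\kappa)}\right)^{1/2}.
\]
\end{corollary}

So the expectation of \cite{JW} is correct for pure power laws, among waves of bounded action. At $s=1/4$ it fails once the nearest-neighbor coupling is increased by about $21\%$.

\begin{theorem}[Nonuniqueness of ground states]\label{t:two}
Take \eqref{family} with $\beta=0$. There is $a_0>0$ with the following property. If $0<\eta<a_0$ and $s-1/4>0$ is small enough, then for some $\kappa>0$ there are two positive onsite ground states, one with $\|G\|_\infty\le\eta$ and one with $\|G\|_\infty\ge a_0$.
\end{theorem}

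The uniqueness in Proposition \ref{p:FL} therefore has no general lattice counterpart. Nonuniqueness near a critical exponent is known for local equations with two powers \cite{DPG}; here it is caused by the lattice.

\section{Formulation in Fourier space; proof of Theorem \ref{t:all}}\label{s:fourier}

Let $u\in\cX_\sigma$ have profile $\phi$, and let $v(x)=\int\phi(q)e^{iqx}$, so that $u_n=v(n-\sigma)$. Put $\epsilon=1$ for $\sigma=0$ and $\epsilon=-1$ for $\sigma=1/2$. Poisson summation gives
\begin{equation}\label{alias}
\|u\|_4^4=\|v\|_4^4+2\epsilon B[\phi],\qquad\|v\|_4^4=\phi^{*4}(0).
\end{equation}
As in \cite{JW}, equation \eqref{eq} becomes
\begin{equation}\label{feq}
\Omega(q)\phi(q)=h(q)+\epsilon\,[\,h(q-2\pi)+h(q+2\pi)\,],\qquad h=\phi^{*3},\quad q\in\cB .
\end{equation}
For an arbitrary sequence $u$, with $\widehat v=1_\cB\widehat u$, the same summation gives $\|u\|_4^4\le3\|v\|_4^4$. Hence, by Proposition \ref{p:Lieb},
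\begin{equation}\label{dsob}
\|u\|_4^2\lesssim\int_\cB|q|^{1/2}|\widehat u|^2 .
\end{equation}

\subsection{Rearrangement on the double cover}
Write $f^\#$ for the symmetric decreasing rearrangement of a real function on a circle. The Riesz inequality on the circle \cite{FLu,Bae} states that
\[
\int f_1\,(f_2*f_3)\le\int f_1^\#\,(f_2^\#*f_3^\#).
\]
It holds for real $L^2$ functions of either sign, since adding constants changes both sides equally. Take $f_2=f_3=f$ and $f_1=f*f$, and apply the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{riesz}
\|f*f\|_2\le\|f^\#*f^\#\|_2 .
\end{equation}
With normalized measure, $\|f*f\|_2^2$ is the sum of the fourth powers of the moduli of the Fourier coefficients of $f$.

\begin{lemma}\label{l:rearr}
Let $u\in\cX_\sigma$ have profile $\phi$, and let $u^\#\in\cX_\sigma$ have profile $|\phi|^\#$. Then
\[
\|u^\#\|_4\ge\|u\|_4,\qquad\cQ[u^\#]\le\cQ[u],\qquad\|\nabla u^\#\|_2\le\|\nabla u\|_2 .
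\]
For $\sigma=0$ the same holds for every $u\in\ell^2$, with $\widehat u$ in place of $\phi$.
\end{lemma}

\begin{proof}
The last two inequalities hold because $\Omega$ and $4\sin^2(q/2)$ are nondecreasing in $|q|$. For $\sigma=0$, the first follows from $|\widehat u*\widehat u|\le|\widehat u|*|\widehat u|$ and \eqref{riesz} on $\R/2\pi\Z$.

For $\sigma=1/2$, consider $f(q)=\sum u_ne^{-iq(n-1/2)}$ on $\R/4\pi\Z$. It is real, equals $\phi$ on $\cB$, and satisfies $f(q+2\pi)=-f(q)$. So for $t>0$ each of the sets $\{f>t\}$ and $\{f<-t\}$ has the same length as $\{q\in\cB:|\phi|>t\}$. It follows that $f^\#=|\phi|^\#$ on $\cB$ and $f^\#(q+2\pi)=-f^\#(q)$. In other words, $f^\#(q)=\sum u_n^\#e^{-iq(n-1/2)}$. Now apply \eqref{riesz} on $\R/4\pi\Z$.
\end{proof}

\subsection{Minimization}
We include a penalty that will be needed in the critical case.

\begin{proposition}\label{p:min}
Let $\kappa>0$ and let $F\ge0$ be nondecreasing and $C^1$. The functional $\cQ[u]+F(\|\nabla u\|_2^2)$ has a positive minimizer with bell-shaped profile on $\{u\in\cX_\sigma:\|u\|_4=1\}$. It satisfies
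\begin{equation}\label{EL}
(\kappa-\cL)u+\theta\,\nabla^*\nabla u=\Lambda u^3,\qquad\theta=F'(\|\nabla u\|_2^2),\qquad\Lambda=\cQ[u]+\theta\|\nabla u\|_2^2 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{l:rearr} there is a minimizing sequence with bell-shaped profiles. These are bounded in $L^2$, hence $O(|q|^{-1/2})$ by \eqref{bell}. A subsequence converges in $L^{4/3}$, so the sequences converge in $\ell^4$ by the Hausdorff--Young inequality. By Fatou's lemma the limit $u$ is a minimizer. Both sides of \eqref{EL} lie in $\cX_\sigma$, so \eqref{EL} is its Euler--Lagrange equation.

Since $\langle u,-\cL u\rangle=\frac12\sum_{m\neq n}J_{|m-n|}|u_m-u_n|^2$, the sequence $|u|$ is also a minimizer, and $\cQ[|u|]=\cQ[u]$. If $|u|$ vanished at a site, \eqref{EL} and $J_1>0$ would make it vanish at both neighbors, and so everywhere. The equality $\cQ[|u|]=\cQ[u]$ then forces neighboring values to have the same sign. Finally $u_0=\int\phi\cos(\sigma q)>0$.
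\end{proof}

\begin{lemma}\label{l:pos}
Let $\kappa\ge0$. If $\phi\in L^1(\cB)$ is a nonzero bell-shaped solution of \eqref{feq} with $\epsilon=-1$, then $B[\phi]>0$.
\end{lemma}

\begin{proof}
Let $[-q_0,q_0]$ be the support of $\phi$. If $q_0>\pi/2$ the claim is clear, so suppose $q_0\le\pi/2$. The function $h$ is positive on $(0,3q_0)$, tends to zero at $3q_0$, and vanishes beyond. Equation \eqref{feq} gives $h(q)=h(2\pi-q)$ for a.e.\ $q\in(q_0,\pi)$. Being monotone, $h$ is then constant on $(q_0,2\pi-q_0)$. This interval contains $(q_0,3q_0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Apply Proposition \ref{p:min} with $F=0$ and put $G=\Lambda^{1/2}u$. The ground state property is the last assertion of Lemma \ref{l:rearr}.

By \eqref{nehari}, the minimum of $\cQ^2/\|u\|_4^4$ on $\cX_\sigma$ equals $P_\sigma=\cQ[G^\sigma]=\|G^\sigma\|_4^4=2\cS[G^\sigma]$. Use each profile as a trial function in the other class. This leaves $\cQ$ unchanged, and \eqref{alias} gives
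\[
P_\off\le\frac{P_\on^2}{P_\on-4B[\phi^\on]},\qquad P_\on\le\frac{P_\off^2}{P_\off+4B[\phi^\off]} .
\]
Equivalently,
\[
\frac{4B[\phi^\off]}{P_\off^2}\le\frac1{P_\on}-\frac1{P_\off}\le\frac{4B[\phi^\on]}{P_\on^2}.
\]
Multiplying by $P_\on P_\off/2$ and using Lemma \ref{l:pos} gives \eqref{sandwich}.
\end{proof}

\section{Bifurcation analysis; first part of the proof of Theorem \ref{t:bif}}\label{s:bif}

\subsection{Amplitude and regularity}
For a sequence $G$ write $a=\|G\|_\infty$, $A=\|\widehat G\|_{L^1(\cB)}$ and $E_j=\||q|^j\widehat G\|_{L^2(\cB)}$.

\begin{lemma}\label{l:reg}
Let $0<t<1/2$ and let $\Omega_*\ge c|q|^{2t}$ be a bounded symbol. Suppose that $G\neq0$, $E_t<\infty$ and $\Omega_*\widehat G=\widehat{|G|^2G}$. Then for integers $j\ge1$,
\begin{equation}\label{reg}
a\le A\lesssim(a^2/c)^{\frac{1-2t}{4t}}E_t,\qquad E_j\lesssim(A^2/c)^{\frac{j-t}{2t}}E_t,
\end{equation}
with constants depending only on $t$ and $j$. If $t=1/4$, $c\simeq1$ and $E_{1/4}\lesssim1$, then
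\begin{equation}\label{regcrit}
A\simeq a,\qquad E_j\simeq a^{4j-1}.
\end{equation}
\end{lemma}

\begin{proof}
The distance to $2\pi\Z$ is subadditive, so Young's inequality on the circle gives $cE_{j+2t}\le3^jA^2E_j$. Since $\log E_j$ is convex in $j$,
\[
(E_j/E_t)^{1/(j-t)}\le(E_{j+2t}/E_j)^{1/(2t)}.
\]
This proves the bound on $E_j$. For $j=1$ we may replace $A$ by $a$, because $\|\nabla(|G|^2G)\|_2\le3a^2\|\nabla G\|_2$.

Splitting $\cB$ at $|q|=\tau$ gives, for every $\tau>0$,
\[
A\lesssim\tau^{1/2-t}E_t+\tau^{1/2-j}E_j .
\]
The choice $j=1$, $\tau=(a^2/c)^{1/(2t)}$ gives the bound on $A$. When $t=1/4$, taking $\tau$ to be a small multiple of $a^4$ gives the lower bound on $E_j$ in \eqref{regcrit}.
\end{proof}

\subsection{The rescaled equation}
Given a scale $\ell$, let $\nu=\kappa^{1/2}$ in case (Sub) and $\nu=\ell^{-1/4}$ in case (Crit). Put
\[
\phi(q)=\nu\ell\,\Phi(\ell q),\qquad\Omega_\ell(\xi)=\nu^{-2}\Omega(\xi/\ell),\qquad H=\Phi^{*3}.
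\]
Then \eqref{feq} reads
\begin{equation}\label{req}
\Omega_\ell\Phi=H+\epsilon\,[\,H(\cdot-2\pi\ell)+H(\cdot+2\pi\ell)\,]\qquad\text{on }\cB_\ell ,
\end{equation}
and
\begin{equation}\label{scalefun}
\cQ=\nu^4\ell\int\Omega_\ell\Phi^2,\qquad\cN=\nu^2\ell\int\Phi^2,\qquad B[\phi]=\nu^4\ell\,\Phi^{*4}(2\pi\ell).
\end{equation}
Let $\Omega_\infty=1+|\xi|^{2p}$ in case (Sub) and $\Omega_\infty=|\xi|^{1/2}$ in case (Crit). In the latter case
\[
\Omega_\ell=\mu+|\xi|^{1/2}+\ell^{1/2}r(\xi/\ell),\qquad\mu=\kappa\ell^{1/2}.
\]

\begin{proposition}\label{p:comp}
Under the hypotheses of Theorem \ref{t:bif}, for small $\kappa$ there are positive solutions $G^\sigma\in\cX_\sigma$ with bell-shaped profiles that satisfy \eqref{sandwich}. For each $\sigma$ there is a scale $\ell\to\infty$, equal to $\lambda$ in case {\rm(Sub)}, such that
\begin{align}
&\Omega_\ell\to\Omega_\infty\text{ locally uniformly},\qquad|\xi|^{1/2}\lesssim\Omega_\ell\lesssim1+\xi^2\ \text{ on }\cB_\ell,\label{P1}\\
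&\Phi\to\widehat\Psi\text{ in }L^1\text{ and in }L^2(|\xi|^{1/2}d\xi),\qquad\int\Omega_\ell\Phi^2\to\|\Psi\|_4^4 .\label{P2}
\end{align}
\end{proposition}

In both cases below we identify the limit of an arbitrary subsequence. We use the fact that an $L^1$ limit $\widehat V$ of solutions of \eqref{req} solves $\Omega_\infty\widehat V=\widehat V^{*3}$. Indeed $H$ converges in $L^1$, so the shifted terms tend to zero in $L^1(\cB_\ell)$.

\subsection{Proof of Proposition \ref{p:comp} in the subcritical case}
Take the minimizers of Theorem \ref{t:all} and $\ell=\lambda$. Fix $t$ with $1/4<t<\min(p,1/2)$. Potter's bounds for regularly varying functions \cite[Theorem 1.5.6]{BGT} give $\Omega_\lambda\gtrsim(1+|\xi|)^{2t}$ on $\cB_\lambda$. Together with monotonicity and $M(jq)\le j^2M(q)$ for integers $j$, this proves \eqref{P1}.

Truncations of $\widehat\psi$ are trial profiles with $B=0$ for large $\lambda$. They show that
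\[
\limsup\int\Omega_\lambda\Phi^2\le\|\psi\|_4^4 .
\]
Apply Lemma \ref{l:reg} with $c\simeq\kappa\lambda^{2t}$. In the rescaled variables it gives $\|\Phi\|_1\lesssim\|\Phi\|_1^{(1-2t)/(2t)}$. The exponent is less than one, so $\|\Phi\|_1\lesssim1$. The second bound in \eqref{reg} then gives $\|\xi\Phi\|_2\lesssim1$. Also $\|\Phi\|_1\ge1$ by \eqref{nehari}.

By \eqref{bell}, $\Phi\lesssim\min(|\xi|^{-1/2},|\xi|^{-3/2})$. So a subsequence converges in $L^1$ and in $L^2(|\xi|^{1/2}d\xi)$ to some $\widehat V\ne0$. The function $V$ solves the limiting equation, and $\|V\|_4^4=\int\Omega_\infty\widehat V^2\le\|\psi\|_4^4$ by Fatou's lemma. Hence $V$ is a minimizer in Proposition \ref{p:FL}. It is even with $V(0)>0$, so $V=\psi$. \qed

\subsection{Proof of Proposition \ref{p:comp} in the critical case}
Here $M\simeq|q|^{1/2}$. Apply Proposition \ref{p:min} with
\[
F(\tau)=(\tau/\delta-1)_+^2,
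\]
where $\delta>0$ will be fixed below. Choose a nearly optimal real even function for Proposition \ref{p:Lieb} whose Fourier transform is bounded and compactly supported. Its wide dilates are trial functions, and they show that the minimum is at most $c_*+o(1)$ as $\kappa\downarrow0$.

Consequently the minimizer $u$ satisfies $\|\nabla u\|_2^2\lesssim\delta$ and $\theta\|\nabla u\|_2^2\lesssim1$. With \eqref{dsob} this gives $\Lambda\simeq1$. Lemma \ref{l:reg} applies to $\Lambda^{1/2}u$, with $\Omega_*=\Omega+4\theta\sin^2(q/2)$. Thus \eqref{regcrit} holds for $u$, and $a^6\lesssim\delta$. All these constants are independent of $\delta$.

If four points of $\cB$ have sum $2\pi$, at least two of them are at least $\pi/3$. Therefore
\[
0\le B[\phi]\le6A^2\int_{|q|\ge\pi/3}\phi^2\lesssim E_{k+1}^2\lesssim a^8E_k^2 .
\]
By \eqref{alias}, $\|v\|_4^2\ge1-2B[\phi]$. Proposition \ref{p:Lieb} now gives
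\[
\cQ[u]=\kappa\|u\|_2^2+\||D|^{1/4}v\|_2^2+\int r\phi^2\ \ge\ \kappa\|u\|_2^2+c_*+(b-Ca^8)E_k^2 .
\]
Fix $\delta$ so small that $Ca^8\le b/2$. Since $\cQ[u]\le c_*+o(1)$, we obtain
\[
\kappa\|u\|_2^2\to0,\qquad E_k\to0,\qquad\cQ[u]\to c_* .
\]
By \eqref{regcrit}, $a\to0$ and $\|\nabla u\|_2\to0$. So the penalty vanishes near $u$. Thus $G=\Lambda^{1/2}u$ solves \eqref{eq}, is a local minimizer of the quotient, and has $\cQ[G]\to c_*^2$.

The two trial sequences used to prove \eqref{sandwich} have gradients tending to zero and $\ell^4$ norms bounded below. They incur no penalty, so \eqref{sandwich} holds for this pair.

Define $\ell$ by $\|\widehat G\|_1=\ell^{-1/4}U(0)$. Then $\ell\simeq a^{-4}\to\infty$ and $\|\Phi\|_1=U(0)$. The estimates above become
\[
\int|\xi|^{1/2}\Phi^2\to c_*^2,\qquad\|\xi\Phi\|_2\lesssim1,\qquad\mu\|\Phi\|_2^2\to0 .
\]
Hence $\Phi\lesssim\min(|\xi|^{-3/4},|\xi|^{-3/2})$, and a subsequence converges in $L^1$ to some $\widehat V$ with $V(0)=U(0)$. As $V\neq0$, we have $\mu\to0$, and \eqref{P1} follows.

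The limit solves $|D|^{1/2}V=V^3$, so $\|V\|_4^4=\||D|^{1/4}V\|_2^2\le c_*^2$. Proposition \ref{p:Lieb} forces equality and shows that $V$ is an optimizer. Evenness, the equation and the value $V(0)$ give $V=U$. The norms in $L^2(|\xi|^{1/2}d\xi)$ converge, so the convergence in that space is strong. \qed

\section{Decay in Fourier space and selection of the width; end of the proof of Theorem \ref{t:bif}}\label{s:decay}

In this section $\Phi$ is any family of bell-shaped solutions of \eqref{req} satisfying \eqref{P1} and \eqref{P2}. Since $H$ is bell-shaped, \eqref{req} implies
\begin{equation}\label{threeH}
|\xi|^{1/2}\Phi\lesssim\Omega_\ell\Phi\le3H\qquad\text{on }\cB_\ell .
\end{equation}

\begin{proposition}\label{p:decay}
We have $\rho>0$. For $0<y<\rho$ and small $\kappa$,
\[
H(\xi)+\Phi^{*4}(\xi)\lesssim e^{-y|\xi|},\qquad\Phi(\xi)\lesssim|\xi|^{-1/2}e^{-y|\xi|}.
\]
Moreover, $e^{y|\xi|}(\Phi-\widehat\Psi)\to0$ in $L^{3/2}$, and $H\to\widehat{\Psi^3}$ uniformly.
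\end{proposition}

\begin{proof}
\emph{Large frequencies.} The function $P(y)=\int e^{y|\xi|}\Phi$ is continuous, because $\Phi$ has compact support. By \eqref{threeH}, for every $T>0$,
\[
P(y)\le\int_{|\xi|\le T}e^{y|\xi|}\Phi+CT^{-1/2}P(y)^3 .
\]
Let $y_0\ge0$ be such that $P_*=\int e^{y_0|\xi|}\widehat\Psi$ is finite. Choose $T$ with $CT^{-1/2}(P_*+2)^3<1$. Then choose $y_1>y_0$ with $\int_{|\xi|\le T}e^{y_1|\xi|}\widehat\Psi<P_*+1$.

For small $\kappa$, the displayed inequality excludes $P(y)=P_*+2$ on $[0,y_1]$. Since $P(0)<P_*+2$, it follows that $P(y_1)<P_*+2$. Taking $y_0=0$ and using Fatou's lemma gives $\rho>0$. In general we obtain $P(y)\lesssim1$ for each $y<\rho$. The functions $\Phi$, $H$ and $\Phi^{*4}$ are bell-shaped and have bounded exponential moments. They are therefore $O(e^{-y|\xi|})$ for $|\xi|\ge1$.

\emph{Small frequencies.} Given $\eta>0$, \eqref{P2} and \eqref{bell} provide $\tau\in(0,1)$ such that, for small $\kappa$,
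\[
\Phi_0:=\Phi\,1_{|\xi|\le\tau}\le\eta|\xi|^{-3/4}.
\]
The rest of $\Phi$ is bounded by a constant $C_\tau$. Put $\Theta=\sup_{|\xi|\le1}|\xi|^{3/5}\Phi$, which is finite because $\Phi\in L^2$. Since $|\xi|^{-3/4}*|\xi|^{-3/4}*|\xi|^{-3/5}=C|\xi|^{-1/10}$,
\[
H\le\Phi_0^{*3}+3C_\tau\|\Phi\|_1^2\le C\eta^2\Theta\,|\xi|^{-1/10}+C_\tau' .
\]
By \eqref{threeH}, $\Theta\le C\eta^2\Theta+C_\tau''$. Choosing $\eta$ small gives $\Theta\lesssim1$.

The weighted $L^{3/2}$ convergence now follows by dominated convergence. Young's inequality $L^{3/2}*L^{3/2}*L^{3/2}\subset L^\infty$ gives the uniform convergence of $H$, and hence bounds on $H$ and $\Phi^{*4}$ near zero. The bound on $\Phi$ follows from \eqref{threeH}.
\end{proof}

For the rest of this section we are in case (Crit). The function $\widehat U$ is a multiple of $|\xi|^{-1/4}K_{1/4}(|\xi|)$, where $K_{1/4}$ is the modified Bessel function. Hence $\rho=1$.

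\begin{lemma}[Pohozaev identity]\label{l:poh}
Let $W_\ell(\xi)=\ell^{2k}\big(2qr'(q)-r(q)\big)\big|_{q=\xi/\ell}$. For every $0<y<1$,
\begin{equation}\label{poh}
\kappa\ell^{2k}\int\Phi^2=\int W_\ell\,\Phi^2+O(e^{-2\pi y\ell}).
\end{equation}
Here $|W_\ell|\lesssim\xi^{2k}$ and $W_\ell\to(4k-1)b\,\xi^{2k}$ pointwise.
\end{lemma}

\begin{proof}
By \eqref{req}, $\Phi$ is continuous on $\cB_\ell$. The Stieltjes measure $d\varrho=-\xi\,d\Phi/2\pi$ on $\R$ is nonnegative, and its only possible atoms are at $\pm\pi\ell$. Integration by parts and Proposition \ref{p:decay} give $\int e^{y|\xi|}d\varrho\lesssim1$.

Let $\widehat V=\Phi$. Then $\int e^{ix\xi}d\varrho=(xV)'$ and $V=O(1/|x|)$, so
\[
\int_\R H\,d\varrho=\int V^3(xV)'\,dx=\frac34\int V^4dx=\frac34\int H\Phi .
\]
We now use \eqref{req} to replace $H$ by $\Omega_\ell\Phi$ on both sides. The shifted terms are $O(e^{-y(2\pi\ell-|\xi|)})$, so they contribute $O(e^{-2\pi y\ell})$. The atoms, and the boundary terms in the next integration by parts, are $O(\ell e^{-2\pi y\ell})$. Therefore
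\[
\frac12\int(\xi\Omega_\ell)'\,\Phi^2=\frac34\int\Omega_\ell\Phi^2+O(\ell e^{-2\pi y\ell}).
\]
Finally, $2\xi\Omega_\ell'-\Omega_\ell=\ell^{1/2-2k}W_\ell-\mu$. Powers of $\ell$ in the error are absorbed because $y<1$ is arbitrary.
\end{proof}

On $|\xi|\le1$ we have $\Omega_\ell=\mu+(1+o(1))|\xi|^{1/2}$. For fixed $\tau>0$,
\[
\int_{|\xi|\le\tau}(\mu+|\xi|^{1/2})^{-2}=\frac2\pi\log\frac1\mu+O(1).
\]
Suppose that $|f_\ell|\lesssim e^{-c|\xi|}$ and that $f_\ell$ converges uniformly near zero to a continuous function $f$. Splitting at a small $\tau$ shows that
\begin{equation}\label{log}
\int_{\cB_\ell}\frac{f_\ell}{\Omega_\ell^2}=\Big(\frac2\pi f(0)+o(1)\Big)\log\frac1\mu .
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{t:bif}]
In case (Crit), apply \eqref{log} to $f_\ell=(\Omega_\ell\Phi)^2$. Its limit is $(\widehat{U^3})^2$, so \eqref{Uint} gives $\int\Phi^2\sim4\gamma\log(1/\mu)$. The right side of \eqref{poh} tends to $(4k-1)b\gamma D_k$. Thus
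\begin{equation}\label{balance}
\kappa\ell^{2k}\log(1/\mu)\to\big(k-\tfrac14\big)\,b\,D_k .
\end{equation}
Since $\kappa\ell^{2k}=\mu\ell^{2k-1/2}$, taking logarithms gives $\log(1/\mu)\sim(2k-\frac12)\log\ell$. Hence $\log(1/\kappa)\sim2k\log\ell$ and $\log(1/\mu)\sim(1-\frac1{4k})\log(1/\kappa)$. Substituting in \eqref{balance} gives $\ell/\lambda\to1$.

So in both cases \eqref{P1} and \eqref{P2} hold with $\ell=\lambda$ for both values of $\sigma$. The supremum in the theorem is at most $\|\Phi-\widehat\Psi\|_1$, which tends to zero. The action is bounded: it tends to $c_*^2/2$ in case (Crit), and it is nondecreasing in $\kappa$ in case (Sub).
\end{proof}

\section{Two-sided bound on the Peierls--Nabarro barrier; proof of Theorem \ref{t:PN}}\label{s:PN}

From now on $\ell=\lambda$. The factors $\nu$ and $\lambda$ in \eqref{scalefun} are $e^{o(\lambda)}$, because $M(q)\gtrsim q^2$. By \eqref{P2}, the ratio of the two actions tends to one.

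\subsection{The aliasing integral}

\begin{proposition}\label{p:lower}
We have $\rho<\infty$, and $\Phi^{*4}(2\pi\lambda)=e^{-(2\pi\rho+o(1))\lambda}$ for both values of $\sigma$.
\end{proposition}

\begin{proof}
Let $f$ be bell-shaped and $\xi,\xi_i\ge1$. Restricting the convolution integrals to boxes of fixed size gives
\begin{equation}\label{box}
f^{*3}(\xi_1+\xi_2+\xi_3-3)\gtrsim f(\xi_1)f(\xi_2)f(\xi_3),\qquad f^{*4}(4\xi-4)\gtrsim f(\xi)^4 .
\end{equation}

\emph{An induction.} Suppose that $g\ge0$ satisfies
\begin{equation}\label{super}
g(x)\ge c_1x^{-2}\big(g(x_1)g(x_2)g(x_3)-C_1e^{-yx}\big)
\end{equation}
whenever $x=x_1+x_2+x_3\le x_{\max}$ and $x_i\ge1$. Choose $L\ge1$ with $c_1(L^3/343-C_1)\ge L$. Every odd $j\ge3$ is a sum of three odd numbers that are each at least $j/7$. So if
\begin{equation}\label{seed}
g(x)\ge Lxe^{-yx}
\end{equation}
holds at one point $x=T\ge1$, then by induction it holds at all odd multiples of $T$ up to $x_{\max}$.

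\emph{Finiteness of $\rho$.} The equation $\Omega_\infty\widehat\Psi=\widehat\Psi^{*3}$ shows that the support of $\widehat\Psi$ is all of $\R$. By \eqref{box}, the function $g(x)=\widehat\Psi(x+\frac32)$ satisfies \eqref{super} with $C_1=0$ and $x_{\max}=\infty$. Inequality \eqref{seed} holds at $T=1$ for large $y$. Hence $\rho\le y$.

\emph{The lower bound.} Fix $\rho<y<2\rho$. Put $g(x)=\Phi(x+\frac32)$ and $x_{\max}=2\pi\lambda/3$. For $x\le x_{\max}$ we have $2\pi\lambda-x\ge2x$. Proposition \ref{p:decay}, used with exponent $y/2$, shows that the shifted terms of \eqref{req} at $\xi=x+\frac32$ are $O(e^{-yx})$. With \eqref{P1} and \eqref{box}, this gives \eqref{super} with constants independent of $\kappa$.

Since $y>\rho$, there is $T\ge1$ such that $\widehat\Psi$ is continuous at $T+\frac32$ and $\widehat\Psi(T+\frac32)>LTe^{-yT}$. Monotone functions that converge in $L^1$ converge at continuity points of the limit. So \eqref{seed} holds at $T$ for small $\kappa$. Choose an odd $j$ with $\pi\lambda/2\le jT\le\pi\lambda/2+2T$. Then
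\[
\Phi^{*4}(2\pi\lambda)\gtrsim\Phi(\pi\lambda/2+1)^4\ge g(jT)^4\gtrsim e^{-2\pi y\lambda}.
\]
Let $y\downarrow\rho$. The matching upper bound is in Proposition \ref{p:decay}.
\end{proof}

Together with \eqref{sandwich} and \eqref{scalefun}, this proves $\Delta\cS=e^{-(2\pi\rho+o(1))\lambda}$.

\subsection{The difference of the two profiles}

\begin{proposition}\label{p:diff}
For $0<y<\rho$,
\[
d:=\sup_{\cB_\lambda}\,e^{-y|\xi|}\,\Omega_\lambda\,|\Phi^\off-\Phi^\on|\ \lesssim\ e^{-2\pi y\lambda}.
\]
\end{proposition}

\begin{proof}
Suppose that $d\,e^{2\pi y\lambda}\to\infty$ along a sequence, and put $z=(\Phi^\off-\Phi^\on)/d$. Subtracting the two equations \eqref{req} gives, uniformly on $\cB_\lambda$,
\begin{equation}\label{zeq}
\Omega_\lambda z=\cK*z+o(1)\,e^{y|\xi|},\qquad\cK=\Phi^\on*\Phi^\on+\Phi^\on*\Phi^\off+\Phi^\off*\Phi^\off .
\end{equation}
Fix $y<y'<\rho$ and let $\cK_\infty=3\widehat\Psi*\widehat\Psi$. By Proposition \ref{p:decay} and Young's inequality, $e^{y'|\xi|}\cK\to e^{y'|\xi|}\cK_\infty$ in $L^3$.

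Let $w$ be a weight with $w(\xi-\xi')\le e^{y|\xi'|}w(\xi)$. H\"older's inequality shows that
\begin{equation}\label{gain}
|f|\le|\xi|^{-1/2}w\quad\Longrightarrow\quad|\cK*f|+|\cK_\infty*f|\le C(1+|\xi|)^{-1/2}w,
\end{equation}
where $C$ does not depend on $w$.

\emph{Step 1: a nonzero limit.} We have $|z|\lesssim|\xi|^{-1/2}e^{y|\xi|}$. Along a subsequence, $e^{-y'|\xi|}z$ therefore converges weakly in $L^{3/2}$. Translations are continuous on $L^3$, so $\cK*z$ converges locally uniformly. By \eqref{zeq}, $\Omega_\lambda z$ converges locally uniformly to a continuous even function $g$, with
\[
|g|\le e^{y|\xi|},\qquad g=\cK_\infty*(g/\Omega_\infty).
\]
By \eqref{zeq} and \eqref{gain} with $w=e^{y|\xi|}$, the supremum defining $d$ is attained in a fixed bounded interval. Hence $g\ne0$.

\emph{Step 2: the limit decays.} Apply \eqref{gain} with $w_\delta=e^{-y|\xi|}+\delta e^{y|\xi|}$, $\delta>0$. It shows that the finite number $\sup|g|/w_\delta$ is attained in a bounded interval independent of $\delta$. This number is therefore bounded as $\delta\downarrow0$, and $|g|\lesssim e^{-y|\xi|}$. So $\widehat Z=g/\Omega_\infty$ defines a nonzero even solution of finite energy of
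\[
\Omega_\infty(D)Z=3\Psi^2Z .
\]
In case (Sub) this contradicts Proposition \ref{p:FL}.

\emph{Step 3: the dilation mode.} In case (Crit), Proposition \ref{p:Lieb} gives $Z=cZ_0$ with real $c\ne0$. Subtract the identities \eqref{poh} for the two waves and divide by $d$:
\[
\kappa\lambda^{2k}\int(\Phi^\on+\Phi^\off)\,z=\int W_\lambda\,(\Phi^\on+\Phi^\off)\,z+o(1).
\]
By dominated convergence and \eqref{Uint}, the right side tends to
\[
2c\,(4k-1)\big(k-\tfrac14\big)\,b\gamma D_k,
\]
which has the sign of $c$. On the left, use \eqref{log} with $f_\lambda=\Omega_\lambda(\Phi^\on+\Phi^\off)\cdot\Omega_\lambda z$, and then \eqref{balance}. The limit is a positive multiple of
\[
g(0)=3\int U^2Z=-\frac c4\int U^3,
\]
which has the opposite sign. This is a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:PN}]
Let $y<y'<\rho$. By \eqref{scalefun} and Propositions \ref{p:decay} and \ref{p:diff},
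\[
|\Delta\cN|\lesssim\nu^2\lambda\,e^{-2\pi y\lambda}\int_{\cB_\lambda}\frac{e^{-(y'-y)|\xi|}}{\Omega_\lambda^2}\lesssim\lambda\log\lambda\;e^{-2\pi y\lambda}.
\]
The identity $\Delta\cS=\Delta\cH+\kappa\,\Delta\cN$ gives the upper bound on $|\Delta\cH|$. It also gives $|\Delta\cH|+|\Delta\cN|\ge\Delta\cS$ for $\kappa\le1$. For $p=1$, $\widehat\psi=\sqrt2\,\pi\,{\rm sech}(\pi\xi/2)$, so $\rho=\pi/2$.
\end{proof}

\subsection{Identification with the waves of Jenkinson and Weinstein}\label{s:same}
The construction in \cite{JW} gives real even solutions $\Phi'$ of \eqref{req} that converge to $\widehat\psi$ in a weighted $L^2$ space embedded in $L^1$. Suppose that $\Phi'\ne\Phi$ along a sequence, and put $z=(\Phi'-\Phi)/\|\Phi'-\Phi\|_1$.

On $\cB_\lambda$, the function $\Omega_\lambda z$ equals $\cK*z$ plus its two shifts, for a kernel $\cK$ that tends to $\cK_\infty$ in $L^1$. Hence $\int\Omega_\lambda|z|\lesssim1$, so the family $z$ is tight and the shifted terms tend to zero in $L^1$. By the Kolmogorov--Riesz theorem, $\cK_\infty*z$ is precompact in $L^1$.

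A subsequence of $z$ therefore converges in $L^1$ to a nonzero even solution of $\Omega_\infty z=\cK_\infty*z$. The right side lies in $L^1\cap L^\infty$, so this contradicts Proposition \ref{p:FL}. Thus $\Phi'=\Phi$ for small $\kappa$.

\section{Absence of bifurcation; proofs of Theorems \ref{t:no} and \ref{t:two}}\label{s:no}

\subsection{The supercritical case}
Lemma \ref{l:reg} with $t=s$ gives $a\lesssim a^{(1-2s)/(2s)}\cS^{1/2}$. Since $s<1/4$, this is the lower bound
\[
\|G\|_\infty\gtrsim\cS[G]^{-s/(1-4s)}.
\]

\subsection{The critical case with $b<0$}
Suppose there are solitary waves with $\cS\le K$ and $a\to0$. Constants may now depend on $K$. Translate so that $|G_0|=a$, and put $\ell=a^{-4}$. By \eqref{nehari} and \eqref{regcrit},
\[
\kappa\le a^2,\qquad\|G\|_4\lesssim1,\qquad E_j\lesssim\ell^{1/4-j}\quad(j\ge1).
\]

\emph{Step 1: a continuum equation.} Let $\chi\in C_c^\infty(-\pi/3,\pi/3)$ equal $1$ near zero, with $0\le\chi\le1$. Define $v$ on $\R$ by $\widehat v=\chi\widehat G$. Then $v=\sum G_n\check\chi(\cdot-n)$, where $\check\chi$ is a Schwartz function. So $\|v^{(i)}\|_4\lesssim1$ for all $i\geq0$, and $\|v^{(j)}\|_2\le E_j$. The bounds on $E_j$ also give $\|G-v|_\Z\|_2=O(\ell^{-N})$ for every $N$.

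The function $\Omega(D)v-|v|^2v$ has spectrum in $\cB$, so its $L^2$ norm equals the $\ell^2$ norm of its samples. By \eqref{eq}, this norm is $O(\|G-v|_\Z\|_2)$. Replace $r$ by its Taylor polynomial $\sum_{j=k}^Nb_jq^{2j}$, where $b_k=b$. For every $N\ge k$ we obtain
\begin{equation}\label{ceq}
\Big\|\kappa v+|D|^{1/2}v+\sum_{j=k}^Nb_jD^{2j}v-|v|^2v\Big\|_2\lesssim\ell^{-N}.
\end{equation}

\emph{Step 2: a radius where the wave is small.} We claim that there is $R$ with $\ell^{16k}\le R\le\ell^{N_1}$, where $N_1$ depends only on $K$ and $M$, such that
\begin{equation}\label{neck}
T(R):=R^{1/2}\int\frac{|v(x)|\,dx}{(R+|x|)^{5/4}}\lesssim R^{-1/16}.
\end{equation}

For $\delta>0$, the function $1/(\delta+\Omega)$ is bell-shaped on $\cB$ and $O(|q|^{-1/2})$. Splitting at $|q|=1/|n|$ and using the second mean value theorem, its Fourier coefficients are $O((1+|n|)^{-1/2})$, uniformly in $\delta$. Letting $\delta\downarrow0$ gives
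\[
|G_n|\lesssim\sum_{n'}(1+|n-n'|)^{-1/2}|G_{n'}|^3 .
\]
Let $g_i$ be the $\ell^4$ norm of $G$ on $\{2^i\le1+|n|<2^{i+1}\}$. Use the discrete Hardy--Littlewood--Sobolev inequality for equal or adjacent blocks, and H\"older's inequality for the others. This gives $g_i\lesssim\sum_{i'}2^{-|i-i'|/4}g_{i'}^3$. Hence, for each integer $I\ge0$,
\[
Y_I:=\sum_i2^{-|i-I|/8}g_i\le C_0\sum_i2^{-|i-I|/8}g_i^3 .
\]
Since $\sum g_i^4\lesssim1$, the number of indices with $C_0g_i^2>1/2$ is at most some fixed $N_0$. The intervals $[I/2,3I/2]$ with
\[
I=4^j\lceil16k\log_2\ell\rceil,\qquad0\le j\le N_0,
\]
are disjoint, so one of them contains no such index. For that $I$ we have $Y_I\le\frac12Y_I+C2^{-I/16}$. Put $R=2^I$. H\"older's inequality gives $T(R)\lesssim\sum_i2^{-|i-I|/2}g_i\le Y_I$, which proves \eqref{neck}.

\emph{Step 3: a localized Pohozaev identity.} Let $X_1$ be smooth and nondecreasing, equal to $x$ on $[-1,1]$, and constant on each half of $\{|x|\ge2\}$. Put
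\[
X(x)=RX_1(x/R),\qquad\cA=X\partial_x+\tfrac14X' .
\]
Then $\|\cA v\|_2\lesssim R$. We take the real inner product of the function in \eqref{ceq} with $\cA v$, term by term.

The cubic term gives $\frac14\int(X|v|^4)'=0$. The first term gives $-\frac\kappa4\int X'|v|^2$. For $j\ge1$, Leibniz's rule gives
\[
{\rm Re}\,\langle v^{(j)},(\cA v)^{(j)}\rangle=\big(j-\tfrac14\big)\int X'|v^{(j)}|^2+O(R^{-3/4}),
\]
because every other term contains a factor $X^{(i)}$ with $i\ge2$, and $\|X^{(i)}\|_4\lesssim R^{-3/4}$.

The kernel of $|D|^{1/2}$ is the homogeneous distribution that equals a multiple of $|x-x'|^{-3/2}$ off the diagonal. Apply $\cA^*=-X\partial_x-\frac34X'$ in each variable and use Euler's relation. For a constant $c$, this yields
\[
{\rm Re}\,\langle|D|^{1/2}v,\cA v\rangle=c\iint\Big[\frac{X'(x)+X'(x')}2-\frac{X(x)-X(x')}{x-x'}\Big]\frac{v(x)\overline{v(x')}}{|x-x'|^{3/2}}\,dx\,dx' .
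\]
Consider first $R=1$. The bracket is bounded, vanishes to second order on the diagonal, and is zero when $x,x'\ge2$ or $x,x'\le-2$. When $x$ and $x'$ lie on opposite sides of $[-2,2]$, it is $O(|x-x'|^{-1})$. So the kernel is $O((1+|x|)^{-5/4}(1+|x'|)^{-5/4})$. This bound also extends the formula from $C_c^\infty$ to $\dot H^{1/4}\cap\dot H^1$. By scaling, for general $R$ the double integral is $O(T(R)^2)=O(R^{-1/8})$.

The terms with $j>k$ are $O(E_{k+1}^2+R^{-3/4})$. Since $b<0$, the two remaining terms have the same sign, and we find
\[
\frac\kappa4\int X'|v|^2+|b|\big(k-\tfrac14\big)\int X'|v^{(k)}|^2\lesssim\ell^{-3/2-2k}+R^{-1/8}+R\,\ell^{-N}.
\]
Choose $N\ge N_1+2k$. Then the right side is $O(\ell^{-2k})$.

\emph{Step 4: contradiction.} Put $V(x)=\ell^{1/4}v(\ell x)$. Then $\|V\|_4+\|V'\|_2\lesssim1$ and $|V(0)|\to1$. By Step 3,
\[
\int_{|x|\le R/\ell}|V^{(k)}|^2\lesssim\ell^{-1/2}\to0 .
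\]
Along a subsequence, $V$ converges locally uniformly to a polynomial in $L^4(\R)$, that is, to zero. This contradicts $|V(0)|\to1$ and proves the amplitude bound of Theorem \ref{t:no}.

\subsection{The limit of the barrier}
The minimal actions in Theorem \ref{t:all} are nondecreasing in $\kappa$, and they are bounded below by \eqref{dsob}. They therefore have positive limits as $\kappa\downarrow0$, and $\Delta\cS$ converges.

By \eqref{bell}, $\phi^\off\lesssim|q|^{-3/4}$. Along a sequence, $\phi^\off$ converges a.e.\ and in $L^1$ to a bell-shaped solution $\phi_0$ of \eqref{feq} with $\kappa=0$. The amplitude bound gives $\|\phi_0\|_1\ge a_*$. By Fatou's lemma and Lemma \ref{l:pos},
\[
\liminf B[\phi^\off]\ge B[\phi_0]>0
\]
along this sequence. Inequality \eqref{sandwich} completes the proof of Theorem \ref{t:no}. \qed

\subsection{Proof of Theorem \ref{t:two}}
In this proof, ground states are the onsite minimizers with bell-shaped profile given by Theorem \ref{t:all}. Their amplitude is $\|\phi\|_1$.

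For $1/4\le s\le1/3$ and $\kappa\le1$, a one-site trial function bounds their action by a fixed $K$. The symbol depends continuously on $s$ in the uniform norm, and $M\gtrsim|q|^{2/3}$ uniformly. Hence $\phi\lesssim|q|^{-5/6}$, and these profiles form a precompact set in $L^1$. At $s=1/4$ we have $b<0$. Let $a_*$ be the constant of Theorem \ref{t:no} for this symbol and this $K$, and put $a_0=\frac12\min(1,a_*)$.

If $s$ is close to $1/4$, no ground state with $\kappa\le1$ has amplitude in $[\eta,a_0]$. Otherwise, an $L^1$ limit along a sequence $s\downarrow1/4$ would be a solitary wave at $s=1/4$ with $\kappa\ge0$, action at most $K$, and amplitude in $[\eta,a_0]$. This is impossible.

Fix such an $s>1/4$. Let $I_-$ be the set of $\kappa\in(0,1]$ for which some ground state has amplitude at most $\eta$. Let $I_+$ be the set for which some ground state has amplitude at least $a_0$. These sets cover $(0,1]$. Theorem \ref{t:bif} shows that $I_-$ contains all small $\kappa$, and \eqref{nehari} shows that $1\in I_+$.

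The minimum of the quotient is concave, hence continuous, in $\kappa>0$. By compactness, \eqref{nehari} and Fatou's lemma, limits of ground states at positive $\kappa$ are ground states. So both sets are closed in $(0,1]$. Since this interval is connected, they intersect. \qed

\appendix
\section{The dispersion relation}\label{app}

The sequences $m^{-1-2s}$ and $e^{-cm}$ are positive mixtures of the sequences $t^m$, $0<t<1$. For each of these,
\[
2\sum_{m\ge1}t^m(1-\cos mq)=\frac{1+t}{1-t}-\frac{1-t^2}{1-2t\cos q+t^2},
\]
which increases on $[0,\pi]$. So does $2\beta(1-\cos q)$. This proves \eqref{H} for our examples.

For $0<s<1$ and $|q|<2\pi$, the expansion of the polylogarithm gives (see \cite[Appendix E]{JW})
\[
4\sum_{m\ge1}\frac{\sin^2(mq/2)}{m^{1+2s}}=C_s|q|^{2s}+2\sum_{j\ge1}(-1)^{j+1}\frac{\zeta(1+2s-2j)}{(2j)!}\,q^{2j},
\]
where $C_s=-2\Gamma(-2s)\cos\pi s$, extended by continuity at $s=1/2$. For $s=1$ the left side is asymptotic to $q^2\log(1/|q|)$, and we set $C_1=1$. For $s>1$ it is asymptotic to $C_sq^2$ with $C_s=\zeta(2s-1)$. Thus (Sub) holds for $s>1/4$ and (Super) holds for $s<1/4$. The Kac--Baker coupling has a finite second moment, so it satisfies (Sub) with $p=1$.

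At $s=1/4$ we have $C_{1/4}=2\sqrt{2\pi}$, and the functional equation gives $\zeta(-1/2)=-\zeta(3/2)/4\pi=-\beta_c$. For the family \eqref{family}, therefore,
\[
2\sqrt{2\pi}\;r(q)=(\beta-\beta_c)\,q^2-\frac{\beta+\zeta(-5/2)}{12}\,q^4+O(q^6).
\]
If $\beta\ne\beta_c$, then $k=1$ and $b=(\beta-\beta_c)/(2\sqrt{2\pi})$. If $\beta=\beta_c$, then $k=2$ and $b<0$, because $\zeta(-5/2)>0$. With $D_1=1/6$ in \eqref{scales}, this proves Corollary \ref{c:beta}.

More generally, every coupling $J_m=C_{1/4}^{-1}m^{-3/2}+O(e^{-cm})$ satisfies (Crit). Indeed, $r$ is then analytic on $\cB$, and it is not identically zero because $M'(\pi)=0$. For all such couplings that satisfy \eqref{H}, Theorems \ref{t:bif} and \ref{t:no} give a necessary and sufficient condition for bifurcation at bounded action, namely $b>0$.

\end{document}
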